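\documentclass[english]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\uni}{\mathbf{u}}
\newcommand{\ashk}{\textnormal{\textexclamdown}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\gr}{gr}

\title{Curved Koszul duality of algebras over unital binary operads by lifting syzygies}
\author{Claude}
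\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Idrissi's theorem that a Koszul algebra with quadratic-linear-constant relations, over a unital version of a binary quadratic operad, is resolved by the cobar construction of its curved Koszul dual.
  One induction builds the differential from the resolution of the quadratic reduction, and the curved coalgebra axioms are then read off from $d^2 = 0$.
  No spectral sequence, bar construction or computation with the curvature is needed.
  As an application, we obtain a Poincaré--Birkhoff--Witt criterion for these algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Koszul duality goes back to Priddy~\cite{Priddy}, who used it to find small resolutions for associative algebras with quadratic or quadratic-linear relations.
Positselski~\cite{Positselski} showed that the relations may also have constant terms, provided that the dual object is given a curvature.
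The quadratic theory was carried over to operads by Ginzburg--Kapranov~\cite{GK} and Getzler--Jones~\cite{GJ}.
Linear terms were added by Gálvez-Carrillo--Tonks--Vallette~\cite{GTV}, and constant terms by Hirsh--Millès~\cite{HM}.
In another direction, Millès~\cite{Milles} treated quadratic algebras over an operad.

Idrissi~\cite{Idrissi} joined the last two theories in the following result, about algebras with quadratic-linear-constant (QLC) relations.
The terms are recalled in Section~\ref{sec:background}.

\begin{theorem*}[Idrissi; Theorem~\ref{thm:main} below]
  Let $u\PP$ be a unital version of a binary quadratic operad $\PP$, and let $A$ be a $u\PP$-algebra with a QLC presentation whose quadratic reduction $qA$ is Koszul.
  Then the Koszul dual $A^{\ashk}$ is a curved coalgebra, and the canonical map $\Omega_{\kappa} A^{\ashk} \to A$ is a cofibrant resolution of $u\PP$-algebras.
\end{theorem*}

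Our aim is to give a simpler proof.
The argument of~\cite{Idrissi}, like its models~\cite[Section~3.6]{LV}, \cite[Appendix~A]{GTV} and~\cite[Section~4]{HM}, has two stages.
The first is a series of verifications.
One checks that the predifferential preserves $qA^{\ashk}$, that the curvature induces a coderivation, that the curved coalgebra axioms hold, that the cobar differential squares to zero, and that the canonical map comes from a twisting morphism.
The second stage is a spectral sequence, and only there does the Koszul property enter.
In~\cite{Idrissi}, this stage also identifies $\gr A$ with $\K \oplus qA$.
That identification is a Poincaré--Birkhoff--Witt (PBW) theorem, for which no argument is given there; the three earlier sources obtain its analogue from a grading by syzygy degree.

We use the Koszul property from the start, and this removes the first stage.
Suppose that the differential $d$ has been built on the generators of weight less than $n$.
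For a generator $w$ of weight $n$, the failure of its quadratic differential $d_2 w$ to be a $d$-cycle is itself a cycle of lower weight.
It is therefore a boundary in lower weight, and we correct $d_2 w$ by a primitive.
\emph{For degree reasons, this primitive is a generator of weight $n-1$.}
The corrections thus form a linear endomorphism of the Koszul dual coalgebra, and the three components of $d^2 = 0$ say that it is the predifferential of $A^{\ashk}$.
The exactness used in the induction also gives the quasi-isomorphism.
The whole proof is Section~\ref{sec:proof}.
It uses no result of~\cite{Idrissi} and no PBW theorem.

The tools are classical.
The syzygy degree is that of~\cite{LV,GTV,HM}, and Lemma~\ref{lem:leading} is the elementary content of their spectral sequences.
Perturbing a resolution one generator at a time is the method of Halperin--Stasheff~\cite{HS} and Anick~\cite{Anick}, which Dotsenko--Khoroshkin~\cite{DK} adapted to operads.
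The closest works are those of Shoikhet~\cite{Shoikhet}, on deformations of polynomial algebras, and of Dotsenko--Tamaroff~\cite{DT}, on deformations of monomial algebras.
Both perturb a quasi-free resolution and find that only the second syzygies carry an obstruction.
What we add is the observation that, for a Koszul algebra over an operad, this method produces the curved Koszul dual itself, together with its axioms.
Unlike~\cite{Idrissi}, we do not construct $A^{\ashk}$ for non-Koszul presentations, which the theorem does not concern.

\paragraph{Outline}

Section~\ref{sec:background} collects definitions and standard facts.
In Section~\ref{sec:proof}, we build the differential and prove the theorem.
Section~\ref{sec:pbw}, on which the theorem does not depend, deduces a PBW criterion.

\section{Conventions and recollections}
\label{sec:background}

The ground field $\K$ has characteristic zero.
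Vector spaces are $\mathbb{Z}$-graded, with no finiteness or boundedness assumption, and $\Sigma$ is the suspension.
The unqualified word ``degree'' refers to this grading, which alone produces signs.
Our reference for operads is~\cite{LV}.
A derivation of a free algebra is specified by arbitrary values on the generators, and it kills the operations of arity zero.
The square of an odd derivation is a derivation.

We fix an operad $\PP = \Free(E)/(R)$ with binary generators, quadratic relations and zero differential.
It need not be Koszul.
We write $E(X) = E \otimes_{\Sigma_2} X^{\otimes 2}$.

\subsection{Koszul duality for quadratic algebras over operads}
\label{sec:quadratic}

We follow~\cite{Milles}.
The Koszul dual cooperad $\PP^{\ashk}$ is a sub-cooperad of the cofree cooperad on $\Sigma E$.
The twisting morphism $\kappa : \PP^{\ashk} \to \PP$ is the desuspension $\PP^{\ashk}(2) = \Sigma E \to E$ in arity two, and is zero in the other arities.

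Let $qA = \PP(V)/(qS)$, where $qS \subset E(V)$ is a graded subspace.
Let $W$ be the largest subcoalgebra of the cofree conilpotent coalgebra $\PP^{\ashk}(V)$ whose projection to $\Sigma E(V)$ lands in $\Sigma qS$.
It is graded by the number of factors in $V$:
\[
  W = \bigoplus_{n \ge 1} W_n, \qquad W_1 = V, \qquad W_2 = \Sigma qS.
\]
The Koszul dual coalgebra of $qA$ is $qA^{\ashk} = \Sigma W$.
We always work with its desuspension $W$.

Composing the binary part of the coproduct with $\kappa$ gives a map $d_2 : W \to E(W)$ of degree $-1$.
It sends $W_n$ to sums of products of elements of $W_i$ and $W_j$ with $i + j = n$.
In particular $d_2 V = 0$, and $d_2 (\Sigma x) = x$ for $x \in qS$.
It extends to a square-zero derivation of $\PP(W)$, and the cobar construction is $\Omega_{\kappa} qA^{\ashk} = (\PP(W), -d_2)$.

\begin{definition}
  \label{def:koszul}
  The algebra $qA$ is Koszul if the morphism $\Omega_{\kappa} qA^{\ashk} \to qA$ induced by the projection $\pi : W \to V$ is a quasi-isomorphism.
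\end{definition}

This is the form of Millès's definition adopted in~\cite[Section~2.1.3]{Idrissi}.

We need two standard facts about a linear map $\delta : W \to W$ of degree $-1$, which we extend to a derivation of $\PP(W)$.
First,
\begin{equation}
  \label{eq:coder}
  \delta \text{ is a coderivation} \iff \delta d_2 + d_2 \delta = 0 \text{ on } W.
\end{equation}
Indeed, $\kappa$ is odd and bijective in arity two, so the right side says that $\delta$ is compatible with the binary part of the coproduct.
The other parts are iterates of that one, because $\PP^{\ashk}$ is cogenerated in arity two.
Second, a coderivation $\delta$ is determined by its corestriction $\pi\delta$.
This holds because the inclusion $W \subset \PP^{\ashk}(V)$ is the coproduct followed by $\PP^{\ashk}(\pi)$.

\subsection{Unital versions of operads}

\begin{definition}[{\cite[Section~2.2]{Idrissi}, after \cite{HM}}]
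  A unital version of $\PP$ is an operad $u\PP = \Free(E \oplus \K\uni)/(R + R')$, with $\uni$ of arity and degree zero, such that:
  \begin{enumerate}[label=(\roman*), nosep]
    \item the map $\PP \to u\PP$ is injective;
    \item the inclusions of $\K\uni$ and $\PP$ induce an isomorphism $\K\uni \oplus \PP \cong qu\PP$, where $qu\PP$ is presented by the quadratic parts of the relations;
    \item the relations in $R'$ have only quadratic and constant terms.
  \end{enumerate}
\end{definition}

By (ii), each $e \circ_i \uni$ with $e \in E$ is the quadratic part of a relation.
By (iii), it is then a multiple of $\id$ in $u\PP$.
Hence every composite of generators reduces to an element of $\PP$ or to a multiple of $\uni$.
Together with (i), this gives
\begin{equation}
  \label{eq:split}
  u\PP(X) = \K\uni \oplus \PP(X) \quad \text{for every graded space } X.
\end{equation}
(The element $\uni$ is nonzero.
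Otherwise (i) would force all constant terms to vanish, so that $u\PP = qu\PP$, against (ii).)

\subsection{Algebras with QLC relations and their Koszul duals}
\label{sec:qlc}

The following definitions are those of~\cite[Sections~3 and~4]{Idrissi}, written on $W$.

\begin{definition}
  \label{def:qlc}
  A QLC presentation of a $u\PP$-algebra $A$ with zero differential is a presentation $A = u\PP(V)/I$ such that the space
  \begin{equation}
    \label{eq:S}
    S = I \cap \bigl( \K\uni \oplus V \oplus E(V) \bigr)
  \end{equation}
  generates the ideal $I$ and meets $\K\uni \oplus V$ trivially.
\end{definition}

Let $qS$ be the projection of $S$ to $E(V)$.
Then $S = \{ x + \alpha_1(x) + \alpha_0(x) \mid x \in qS \}$ for unique linear maps $\alpha_1 : qS \to V$ and $\alpha_0 : qS \to \K\uni$.
The quadratic reduction of $A$ is $qA = \PP(V)/(qS)$.

The Koszul dual $A^{\ashk}$ is $qA^{\ashk}$ with a curvature $\theta_{A^{\ashk}}$ and a predifferential $d_{A^{\ashk}}$.
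After desuspension, these are the following maps of degree $-1$.
\begin{itemize}
  \item The curvature $d_0 : W \to \K\uni$ is $\Sigma x \mapsto \alpha_0(x)$ on $W_2$, and zero on the other $W_n$.
  \item The predifferential $d_1 : W \to W$ is the coderivation whose corestriction is $\Sigma x \mapsto \alpha_1(x)$ on $W_2$, and zero on the other $W_n$.
\end{itemize}
Extend $d_0$, $d_1$ and $d_2$ to derivations of the free algebra
\[
  F = u\PP(W).
\]
The axioms of a curved coalgebra, written $d_{A^{\ashk}}^2 = \star_{\kappa}(\theta_{A^{\ashk}})$ and $\theta_{A^{\ashk}} d_{A^{\ashk}} = 0$ in~\cite{Idrissi}, are the equations
\begin{equation}
  \label{eq:curved}
  d_1^2 + d_0 d_2 = 0, \qquad d_0 d_1 = 0 \qquad \text{on } W.
\end{equation}
The cobar construction is $\Omega_{\kappa} A^{\ashk} = (F, -d_0 - d_1 - d_2)$.
The canonical map $f : \Omega_{\kappa} A^{\ashk} \to A$ is the algebra morphism induced by $\pi : W \to V$.

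We do not assume that $d_1$ exists, that~\eqref{eq:curved} holds, that the cobar differential squares to zero, or that $f$ is a chain map.
All of this is proved below.

\section{Koszul duality of unital algebras}
\label{sec:proof}

In this section, $A = u\PP(V)/I$ is a QLC presentation and $qA$ is Koszul.

\subsection{Weight and syzygy degree}

Give $W_n$ \emph{weight} $n$ and \emph{syzygy degree} $n-1$.
Extend both gradings additively to $F$, with all operations, including $\uni$, counting for zero.
Let $F_{\le n}$ be the part of weight at most $n$.
The part of syzygy degree zero is $u\PP(V)$.

For a monomial in $r$ generators, the weight minus the syzygy degree is $r$.
A monomial of $F_{\le n}$ of syzygy degree $n-1$ thus has $r \le 1$, and $r = 0$ only gives $\uni$.
Therefore:
\begin{equation}
  \label{eq:top}
  \text{for } n \ge 2, \text{ the part of } F_{\le n} \text{ of syzygy degree } n-1 \text{ is } W_n.
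\end{equation}

The derivation $d_2$ preserves the weight and lowers the syzygy degree by one.
The quasi-isomorphism of Definition~\ref{def:koszul} vanishes in positive syzygy degree.
By~\eqref{eq:split}, it follows that $(F, d_2)$ is exact in positive syzygy degree, weight by weight.
This is our only use of the Koszul property.

\begin{lemma}
  \label{lem:leading}
  Let $d$ be a differential on $F_{\le n}$ which lowers the syzygy degree by one, and such that $d - d_2$ strictly lowers the weight.
  Then $(F_{\le n}, d)$ is exact in positive syzygy degree.
\end{lemma}

\begin{proof}
  Let $z$ be a nonzero cycle of positive syzygy degree, and let $z_m$ be its component of highest weight $m$.
  The weight $m$ part of $dz = 0$ is $d_2 z_m = 0$, so $z_m = d_2 y$ for some $y$ of weight $m$.
  Then $z - dy$ is a cycle of lower weight, and we conclude by induction on $m$.
\end{proof}

\subsection{Construction of the differential}

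Set $d_1 V = 0$ and $d_1(\Sigma x) = \alpha_1(x)$ for $x \in qS$.
This defines $d = d_0 + d_1 + d_2$ on the subalgebra generated by $W_1 \oplus W_2$, with
\begin{equation}
  \label{eq:base}
  dV = 0, \qquad d(\Sigma x) = x + \alpha_1(x) + \alpha_0(x).
\end{equation}
Thus $d W_2 = S$, and $d^2 = 0$ on $W_1 \oplus W_2$.
A monomial of syzygy degree one has one factor in $W_2$ and all its other factors in $V$.
Since $S$ generates $I$, we get:
\begin{equation}
  \label{eq:ideal}
  d \text{ maps the part of } F \text{ of syzygy degree one onto } I.
\end{equation}

\begin{proposition}
  \label{prop:lift}
  The map $d_1$ extends to $W$, with degree $-1$ and $d_1 W_n \subset W_{n-1}$, in such a way that the derivation $d = d_0 + d_1 + d_2$ of $F$ squares to zero.
\end{proposition}

\begin{proof}
  Let $n \ge 3$, and suppose that $d_1$ has been defined on $W_1, \dots, W_{n-1}$, with $d^2 = 0$ on these spaces.
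  Since $d^2$ is a derivation, $d$ is a differential on the subalgebra that they generate.
  This subalgebra contains $F_{\le n-1}$ and $d_2 W_n$.
  On it, $d$ lowers the syzygy degree by one and $d - d_2$ strictly lowers the weight.

  Let $w$ run through a basis of $W_n$ that is homogeneous for the degree, and put
  \[
    z = d(d_2 w).
  \]
  This is a $d$-cycle of syzygy degree $n-3$.
  It lies in $F_{\le n-1}$, because its weight $n$ part is $d_2^2 w = 0$.
  We claim that $z = dy$ for some $y \in W_{n-1}$.
  \begin{itemize}
    \item If $n = 3$, then $z$ lies in $I$ by~\eqref{eq:ideal} and has weight at most two.
          By~\eqref{eq:S}, it lies in $S = dW_2$.
    \item If $n \ge 4$, then Lemma~\ref{lem:leading} gives $z = dy$ with $y \in F_{\le n-1}$ of syzygy degree $n-2$.
          By~\eqref{eq:top}, $y$ lies in $W_{n-1}$.
  \end{itemize}
  We may take $y$ homogeneous of degree $|w| - 1$, and we set $d_1 w = -y$.
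  As $d_0 w = 0$, we obtain $d^2 w = d(d_2 w - y) = z - dy = 0$.
\end{proof}

\subsection{Main theorem}

By~\cite[Theorem~12.3.A]{Fresse}, $u\PP$-algebras form a semi-model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections.
A pushout of a generating cofibration freely adjoins a generator whose differential is a given cycle.

\begin{theorem}
  \label{thm:main}
  Let $A$ be a $u\PP$-algebra with a QLC presentation such that $qA$ is Koszul.
  Then $A^{\ashk}$ is a well-defined curved coalgebra, $\Omega_{\kappa} A^{\ashk}$ is a cofibrant dg $u\PP$-algebra, and $f : \Omega_{\kappa} A^{\ashk} \to A$ is a surjective quasi-isomorphism.
\end{theorem}

\begin{proof}
  Take $d$ as in Proposition~\ref{prop:lift}.
  The derivations $d_2$, $d_1$, $d_0$ change the number of generators in a monomial by $1$, $0$, $-1$, and they all kill $\uni$.
  For $w \in W$, the parts of $d^2 w = 0$ with two, one and no generators are therefore
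  \[
    (d_1 d_2 + d_2 d_1) w = 0, \qquad (d_1^2 + d_0 d_2) w = 0, \qquad d_0 d_1 w = 0.
  \]
  By~\eqref{eq:coder}, the first equation says that $d_1$ is a coderivation.
  It has the corestriction prescribed in Section~\ref{sec:qlc}, so it is the predifferential of $A^{\ashk}$.
  The other two equations are the axioms~\eqref{eq:curved}.
  Hence $A^{\ashk}$ is a curved coalgebra and $\Omega_{\kappa} A^{\ashk} = (F, -d)$.

  Every element of $F$ lies in some $F_{\le n}$, so $(F, d)$ is exact in positive syzygy degree by Lemma~\ref{lem:leading}.
  By~\eqref{eq:ideal}, its homology in syzygy degree zero is $u\PP(V)/I = A$.
  The map $f$ vanishes in positive syzygy degree, and is the quotient map in syzygy degree zero.
  It is thus a chain map and a surjective quasi-isomorphism.

  Finally, $dW_n$ consists of cycles of the subalgebra generated by $W_1, \dots, W_{n-1}$.
  So $\Omega_{\kappa} A^{\ashk}$ is obtained from the initial algebra by attaching the cells $W_1, W_2, \dots$ in turn, and it is cofibrant.
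\end{proof}

\section{Application: the Poincaré--Birkhoff--Witt property}
\label{sec:pbw}

Condition~\eqref{eq:S} was used only once, in the step $n = 3$.
This leads to an operadic form of the criterion of Positselski~\cite{Positselski} and Braverman--Gaitsgory~\cite{BG}.

Let $qA = \PP(V)/(qS)$ be Koszul.
Take \emph{arbitrary} linear maps $\alpha_1 : qS \to V$ and $\alpha_0 : qS \to \K\uni$ of degree zero, and define $d$ on $W_1 \oplus W_2$ by~\eqref{eq:base}.
Put $S = dW_2$, $I = (S)$ and $A = u\PP(V)/I$, and filter $A$ by weight.
The canonical surjection $\K\uni \oplus qA \to \gr A$ is bijective exactly when the highest weight component of every nonzero element of $I$ lies in the ideal $(qS)$.

\begin{proposition}
  \label{prop:pbw}
  The following are equivalent:
  \begin{enumerate}[label=\textup{(\alph*)}, nosep]
    \item equation~\eqref{eq:S} holds, so that the presentation is QLC;
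    \item $d(d_2 W_3) \subset S$;
    \item the map $\K\uni \oplus qA \to \gr A$ is an isomorphism.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The step $n = 3$ of Proposition~\ref{prop:lift} shows that (a) implies (b).

  Assume (b).
  The proof of that proposition then applies and extends $d$ to a differential on $F$.
  By~\eqref{eq:ideal}, a nonzero $a \in I$ is $dy$ for some $y$ of syzygy degree one.
  Choose $y$ so that its highest weight $m$ is as small as possible.
  If $d_2 y_m$ were zero, we would have $y_m = d_2 t$ with $t$ of weight $m$, and $y - dt$ would be a choice of lower weight.
  So the highest weight component of $a$ is $d_2 y_m \in (qS)$, which gives (c).

  Assume (c), and let $a \in I$ have weight at most two.
  Its weight two part lies in $qS$, so after subtracting an element of $S$ we may suppose that $a$ has weight at most one.
  The ideal $(qS)$ is zero in those weights, so $a = 0$.
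  This gives (a).
\end{proof}

\begin{example}
  Let $u\PP = u\Ass$, let $V$ be in degree zero, and let $qA$ be the symmetric algebra on $V$ without unit.
  Given a skew-symmetric bracket and a skew-symmetric form $\omega$ on $V$, take the relations $xy - yx - [x,y] - \omega(x,y)\uni$.
  Write $\xi_{yz} = \Sigma(yz - zy)$.
  The space $d_2 W_3$ is spanned by the cyclic sums $\sum (x\,\xi_{yz} - \xi_{yz}\,x)$, and $d$ sends such a sum to $-\sum \bigl( x\,[y,z] - [y,z]\,x \bigr)$.
  This lies in $S$ if and only if $\sum [x,[y,z]] = 0$ and $\sum \omega(x,[y,z]) = 0$.
  The only obstruction in the induction is thus the Jacobi identity together with the cocycle condition, and Proposition~\ref{prop:pbw} is the classical PBW theorem for twisted enveloping algebras.
\end{example}

\end{document}
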